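\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\povm}{\mathrm{POVM}}
\newcommand{\pvm}{\mathrm{PVM}}
\newcommand{\ls}{\lesssim}

\title{A note on the noise threshold for high-dimensional steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to universal constant factors, how far the noise threshold for genuine high-dimensional steering of isotropic states lies from the threshold for the Schmidt number. The answer covers every dimension $d$ and every Schmidt number $n<d$, is the same for projective measurements and for arbitrary POVMs, and changes form at $n=d^{2/3}$. It follows that the largest part of the Schmidt number of an isotropic state which steering cannot certify is of order $d^{1/3}$.
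\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In a steering experiment Alice measures her half of an entangled state with an untrusted device, and Bob examines the resulting states of his half. The experiment certifies Schmidt number greater than $n$ if these states cannot be produced with entanglement of Schmidt number $n$ [DS]. The basic question about this notion is the following (cf. [IS], [JU]).

\begin{prob}
For which visibilities does the $d$-dimensional isotropic state certify Schmidt number greater than $n$, when Alice may use all POVMs?
\end{prob}

For $n=1$ and projective measurements the threshold was found by Wiseman, Jones and Doherty [WJ]. Models for POVMs go back to Barrett [Ba] and Almeida et al.\ [AP]. Kotowski and Oszmaniec [KO] reached the projective threshold up to a constant factor. The exact value for qubits is due to Zhang and Chitambar [ZC1] and to Renner [Re], and the analogous question for Werner states was recently settled in all dimensions [ZC2].

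Much less is known for $n\ge2$. Witnesses with finitely many settings were given in [DS] and [De]. For all projective measurements, Ioannou et al.\ [IS] expressed the threshold as the average value of a random semidefinite program, computed it numerically for $d\le6$, and bounded it from above by about $\sqrt{n/d}$. The Schmidt number itself exceeds $n$ at about $n/d$ [TH]. Jones et al.\ [JU] asked for an extension to POVMs. The theorem of [KO] loses a constant factor in the visibility, so for $n\gg\log d$ it does not even reach the Schmidt number threshold.

In this note we find the threshold in Problem 0.1 up to a factor $1+o(1)$, uniformly in $n$. We also find its distance from $(n-1)/(d-1)$ up to universal constants. The main tools are a duality criterion, which replaces the exact equations of a model by an inequality, and integration by parts on the Grassmannian. We do not decide whether the thresholds for POVMs and for projective measurements are exactly equal.

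\section{Statement of main theorems}

A POVM on $\C^d$ is a finite family of matrices $M_a\ge0$ with sum $I$. It is a PVM if the $M_a$ are projections. Throughout, $1\le n<d$.

\begin{defi}[{[DS], [JU]}]
A state $\rho$ on $\C^d\otimes\C^d$ is $n$-preparable for a class $\mathcal M$ of POVMs if there is a probability measure $\mu$ on the density matrices $S$ of rank at most $n$ with the following property. For each $M\in\mathcal M$ there are measurable $X_a(S)\ge0$ such that
$$\sum_aX_a(S)=S,\qquad \int X_a\,\dd\mu=\tr_A[(M_a\otimes I)\rho].$$
\end{defi}

Operationally, the parties share a random pure state of Schmidt rank at most $n$ with marginal $S$, and Alice's measurement may depend on $S$. For $n=1$ this is a local hidden state model.

Let $\Phi$ be the projection onto $d^{-1/2}\sum_ae_a\otimes e_a$. The isotropic state of visibility $\eta\in[0,1]$ is $\rho_\eta=\eta\Phi+(1-\eta)I/d^2$. Its conditional states are $\Lambda_\eta(M_a^T)/d$, where
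$$\Lambda_\eta(M)=\eta M+(1-\eta)\tr(M)I/d .$$
We drop the transpose, which preserves both classes of measurements. The visibilities at which $\rho_\eta$ is $n$-preparable for $\mathcal M$ form an interval starting at $0$. We write its supremum as
$$\eta^{\mathcal M}=\frac{n-1+\Delta^{\mathcal M}}{d-1},\qquad \mathcal M=\pvm,\ \povm .$$
By [JU] this is also the threshold at which all the noisy measurements $\Lambda_\eta(M)$ can be simulated after compression to dimension $n$.

By [TH], $\rho_\eta$ has Schmidt number at most $n$ exactly when $1+(d-1)\eta\le n+\frac{d-n}{d+1}$. This and [IS] give\footnote{The last expression is an upper bound in [IS]. The arXiv version of [JU] quotes it as a sufficient condition for simulability, which it is not.}
\begin{equation}\label{known}
\frac{d-n}{d+1}\le\Delta^{\povm}\le\Delta^{\pvm}\le d\sqrt{\frac{n+1}{d+1}}-n .
\end{equation}
Our first theorem extends Barrett's phenomenon to every Schmidt number.

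\begin{theo}\label{strict}
For all $1\le n<d$ we have $\Delta^{\povm}>\frac{d-n}{d+1}$. Thus some isotropic state of Schmidt number $n+1$ is $n$-preparable for all POVMs.
\end{theo}

The main result closes the gap in \eqref{known}. Put
$$L=\log\Big(2+\frac d{n^{3/2}}\Big),\qquad D=D(d,n)=\min\Big\{\frac{d-n}n,\ \sqrt{nL}+L\Big\}.$$

\begin{theo}\label{main}
There are universal constants $c,C>0$ such that for all $1\le n<d$,
$$cD\le\Delta^{\povm}\le\Delta^{\pvm}\le CD .$$
\end{theo}

So $\Delta$ has order $\log d$ for $n\le\log d$, order $\sqrt{nL}$ for $\log d\le n\le d^{2/3}$, and order $(d-n)/n$ for larger $n$. For small $n$ we also obtain the constant. Let
$$h(t)=t-n-n\log(t/n),$$
and let $t_*>n$ solve $h(t_*)=\log d$.

\begin{theo}\label{asy}
As $d\to\infty$, both $\eta^{\povm}$ and $\eta^{\pvm}$ equal $(1+o(1))\,t_*/d$, uniformly in $n$. If $n=d^{o(1)}$, both $\Delta^{\povm}$ and $\Delta^{\pvm}$ equal $(1+o(1))(t_*-n)$.
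\end{theo}

Let $\mathrm{SN}(\eta)$ be the Schmidt number of $\rho_\eta$. Let $N(\eta)\le d$ be the least $n$ for which $\rho_\eta$ is $n$-preparable for all POVMs.

\begin{cor}\label{cube}
For large $d$,
$$c\,d^{1/3}\le\max_\eta\,\big(\mathrm{SN}(\eta)-N(\eta)\big)\le C\,d^{1/3}.$$
Moreover, no state $\rho$ with $d\tr(\rho\Phi)>n+Cd^{1/3}$ is $n$-preparable for PVMs.
\end{cor}

The usual fidelity witness certifies Schmidt number greater than $n$ when $d\tr(\rho\Phi)>n$. The corollary says that not trusting Alice costs an additive term of order $d^{1/3}$.

We fix some notation. The letters $c,C$ and the symbols $\ls,\asymp$ refer to universal constants. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p$ norm, and $T_{uv}=u^*Tv$. Let $U:\C^n\to\C^d$ be a Haar random isometry, and set
$$\Pi=UU^*,\qquad\Pi^\perp=I-\Pi,\qquad\alpha=\frac nd,\qquad\sigma^2=\frac{\alpha(1-\alpha)}d .$$
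For a unit vector $v$, the variable $\ell_v=\Pi_{vv}$ has law $\mathrm{Beta}(n,d-n)$. We write $\ell$ for a variable with this law.

A rank-one POVM is written $(w_jP_j)$, with $P_j=v_jv_j^*$ and $|v_j|=1$. Thus $\sum w_j=d$. A subscript $j$ stands for $v_j$, as in $\ell_j$ and $\Pi_{uj}$. For unit vectors $u,v$ and a bounded real function $f$, put
$$\tau=\tau(u,v)=\sum_jw_j|u^*v_j|^2|v^*v_j|^2\le1,$$
$$H_f=\sum_jw_jf(\ell_j)P_j,\qquad K_f=\Pi H_f\Pi,\qquad\bar f=\E[\ell f(\ell)]/\alpha .$$
By invariance, $\E[f(\ell_j)\Pi P_j\Pi]$ is a combination of $P_j$ and $I$. Hence $\E K_f=\alpha\bar fI$, and similarly $\E[H_f\Pi]=\alpha\bar fI$.

\section{Proof of Theorem \ref{strict}}

We start with the criterion used for all lower bounds. The dual point of view on POVM models is that of [NM]. For a Hermitian matrix $G$ and a unit vector $u$, set
$$\Psi_u(G)=\tr G-(d-1)G_{uu}.$$
If $G$ is a combination of $vv^*$ and $I$, and $u\perp v$, then $\Psi_u(G)=G_{vv}$.

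\begin{lem}\label{crit}
Let $x>1/d$. Suppose that for every rank-one POVM there are measurable $X_i(\Pi)\ge0$ such that $\sum w_iX_i$ is a constant positive multiple of $\Pi$, and
$$\Psi_u(\E X_i)\ge x\tr\E X_i\qquad\text{for all $i$ and all unit }u\perp v_i .$$
Then $n+\Delta^{\povm}\ge dx$.
\end{lem}

\begin{proof}
Let $\eta=(dx-1)/(d-1)$ and normalize so that $\sum w_iX_i=\Pi/\alpha$. The hypothesis says that $\Lambda_\eta^{-1}(\E X_i)_{uu}\le0$ for $u\perp v_i$.

Fix the number of outcomes. Let $\mathcal K$ be the set of tuples $(\E Y_a)$ with $Y_a(\Pi)\ge0$ and $\sum Y_a=\Pi/\alpha$. It is convex, and compact by weak-$*$ compactness. Taking for $\mu$ the law of $\Pi/n$, it is enough to show that $\Lambda_\eta(M)\in\mathcal K$ for every POVM $M$. If this fails, there are Hermitian $B_a$ with
$$\max_M\sum_a\tr(B_aM_a)>\sum_a\tr\big(B_a\Lambda_\eta^{-1}(G_a)\big)\qquad\text{for all }(G_a)\in\mathcal K .$$
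Let $M$ attain the maximum. By semidefinite duality [YK] there is a Hermitian $Z$ with $Z\ge B_a$ and $(Z-B_a)M_a=0$ for all $a$, and the maximum equals $\tr Z$. Split each $M_a$ into rank-one terms $w_iP_i$, $i\in\mathcal I_a$, and take $G_a=\sum_{i\in\mathcal I_a}w_i\E X_i$. For $i\in\mathcal I_a$, the matrix $Z-B_a\ge0$ is supported on $v_i^\perp$. So $\tr((Z-B_a)\Lambda_\eta^{-1}(G_a))\le0$. Since $\sum G_a=I$, the right side above is at least $\tr Z$, a contradiction.
\end{proof}

Now we describe the model. Let $\varphi\ge-\frac12$ be bounded with $\bar\varphi=0$. Write $K=K_\varphi$, and let $\kappa>0$. On the event $\|K\|^2\le\kappa$ put
\begin{equation}\label{model}
X_i=\big(\tfrac12+\varphi(\ell_i)\big)\Pi P_i\Pi+\tfrac12(\Pi-K)P_i(\Pi-K)+\frac{\kappa\Pi-K^2}{2d}.
\end{equation}
Elsewhere put $X_i=(1+\frac\kappa2)\Pi P_i\Pi$. In both cases $X_i\ge0$ and $\sum w_iX_i=(1+\frac\kappa2)\Pi$. To first order in $\varphi$, this is the pretty good measurement [HW] for the vectors $\Pi v_i$ with weights $w_i(1+\varphi(\ell_i))$.

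The next lemma computes the first order term for an arbitrary POVM. Let
$$q(\ell)=(d+2)\ell^2-(n+3)\ell,\qquad g=\E[\ell^2\varphi(\ell)],\qquad\Gamma=\E[\ell\varphi(\ell)q(\ell)].$$

\begin{lem}\label{pair}
For orthonormal $u,v$,
$$\E[K_{uv}\Pi_{vu}]=\frac{(d+1)\tau-1}{d(d-1)}\,\Gamma .$$
\end{lem}

\begin{proof}
Fix $e=v_j$. Then $\Pi e=\sqrt\ell\,\xi$ with $\xi=\sqrt\ell\,e+\sqrt{1-\ell}\,y$, where $y$ is a uniform unit vector in $e^\perp$, independent of $\ell=\ell_j$. Given $(\ell,y)$, the mean of $\Pi$ is $\xi\xi^*+\gamma(I-ee^*-yy^*)$, where $\gamma=\frac{n-1}{d-2}$ (and $\gamma=0$ if $d=2$). Write $z(\xi)=u^*\xi\xi^*v$, and likewise $z(e)$, $z(y)$. The $j$-th term of $\E[K_{uv}\Pi_{vu}]$ is
$$w_j\,\E\Big[\ell\varphi(\ell)\,z(\xi)\,\overline{\big(z(\xi)-\gamma z(e)-\gamma z(y)\big)}\Big].$$
Here $z(\xi)=\ell z(e)+(1-\ell)z(y)+\sqrt{\ell(1-\ell)}\,z'$, with $z'=u^*(ey^*+ye^*)v$. By phase symmetry, $z'$ has mean zero and is uncorrelated with $z(y)$. With $a=|u^*e|^2$ and $b=|v^*e|^2$ we have
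$$|z(e)|^2=ab,\qquad\E z(y)=-\frac{z(e)}{d-1},$$
$$\E|z(y)|^2=\frac{(1-a)(1-b)+ab}{d(d-1)},\qquad\E|z'|^2=\frac{a+b-2ab}{d-1}.$$
The weighted sums of $1,a,b,ab$ over $j$ are $d,1,1,\tau$. Put $\beta=\frac{d-2+2\tau}{d(d-1)}$. Then $\E[K_{uv}\Pi_{vu}]=\E[\ell\varphi(\ell)\Theta(\ell)]$, where
$$\Theta(\ell)=\ell^2\tau+(1-\ell)^2\beta+\ell(1-\ell)\frac{2-4\tau}{d-1}-\gamma\Big(\ell\tau+(1-\ell)\beta-\frac\tau{d-1}\Big).$$
Expanding, $\Theta(\ell)=\Theta(0)+\frac{(d+1)\tau-1}{d(d-1)}q(\ell)$. The constant term contributes nothing, since $\bar\varphi=0$.
\end{proof}

Fix $i$ and write $v=v_i$. Let $G$ be the mean of the right side of \eqref{model} over the whole probability space. Put $k(v)=\E|Kv|^2$ and $\bar k=\E|K|^2/d$. Using $\E K=0$ and Lemma \ref{pair}, we get for every unit $u\perp v$
\begin{align}
\tr G&=\alpha+\tfrac12\big(k(v)-\bar k+\kappa\alpha\big),\label{trG}\\
\Psi_u(G)&=\E\ell^2+g+\frac{(d+1)\tau-1}d\,\Gamma+\tfrac12\mathcal R,\label{psiG}
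\end{align}
where
\begin{equation}\label{rem}
\mathcal R=k(v)-(d-1)\E|K_{uv}|^2+\frac{d-1}dk(u)-\bar k+\frac{\kappa\alpha}d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{strict}]
Take $\varphi(\ell)=\epsilon(\ell-\frac{n+1}{d+1})$ and $\kappa=\epsilon^2$, with $0<\epsilon\le\frac12$. Then $\|K\|\le\epsilon$ everywhere, so $G=\E X_i$. Both $\mathcal R$ and $\tr G-\alpha$ are $O(d\epsilon^2)$, uniformly in the POVM. The moments of the Beta law show that $g$ is a positive multiple of $\epsilon$, and that
$$\Gamma=\Big(n+1-\frac{2(n+2)}{d+3}\Big)g .$$
So $0<\Gamma<dg$, and \eqref{psiG} gives $\Psi_u(G)\ge\E\ell^2+c_{d,n}\epsilon-O(d\epsilon^2)$ with $c_{d,n}>0$. Since $\E\ell^2=\alpha\frac{n+1}{d+1}$, Lemma \ref{crit} applies for small $\epsilon$ with some $x>\frac{n+1}{d+1}$. Finally, $d\,\frac{n+1}{d+1}=n+\frac{d-n}{d+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}: the upper bound}

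By \eqref{known}, we may assume in both halves of Theorem \ref{main} that $d$ is large. We use three standard facts.

First, $\PP(\ell\ge t)=\PP(\mathrm{Bin}(d-1,t)<n)$, so Bernstein's inequality gives
\begin{equation}\label{tail}
\PP\big(|\ell-\alpha|>C(\sigma\sqrt r+r/d)\big)\le2e^{-r}.
\end{equation}
Since $1/d\ls\sigma\le\alpha$, polarization yields, for unit $u,v$ and $p\le16$,
\begin{equation}\label{mom}
\|\Pi_{uv}-\alpha u^*v\|_p\ls\sigma,\qquad\|\ell\|_p\ls\alpha .
\end{equation}
Second, the matrix with columns $\sqrt{w_j}v_j$ has norm one. So $\|H_f\|\le\sup|f|$, and for any vectors $y_j$,
\begin{equation}\label{frame}
\Big|\sum_jw_j\,v_j\otimes y_j\Big|^2\le\sum_jw_j|y_j|^2 .
\end{equation}
Third, the first eigenfunctions of the Grassmannian are linear in $\Pi$. The resulting Poincar\'e inequality says that a complex Lipschitz function with differential $\dd F=\tr(T\,\dd\Pi)$ satisfies
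\begin{equation}\label{poin}
\Var F\le\frac1d\,\E|\Pi^\perp T\Pi|^2\le\frac1d\,\E|T\Pi|^2 .
\end{equation}

The next lemma allows us to treat the vectors $x_j=U^*v_j$ almost as if they were independent. It rests on a Brascamp--Lieb inequality for compact groups [CL], [BC], whose short proof we include.

\begin{lem}\label{BL}
{\rm(i)} If $\phi_j$ are bounded vector-valued functions with $\E\phi_j(x_j)=0$, then
$$\E\Big|\sum_jw_j\phi_j(x_j)\Big|^2\le2\sum_jw_j\E|\phi_j(x_j)|^2 .$$
{\rm(ii)} Suppose that $|\ell f(\ell)|\le\alpha B$ and $\E(\ell f(\ell))^2\le\alpha^2m$. Put $p=n+\log d$. Then with probability at least $1-d^{-20}$,
$$\|K_f-\bar f\,\Pi\|\ls\sqrt{mp/d}+Bp/d .$$
\end{lem}

\begin{proof}
We claim that for bounded real $\phi_j$,
\begin{equation}\label{bl}
\E\exp\Big(\sum_jw_j\phi_j(x_j)\Big)\le\prod_j\big(\E e^{2\phi_j(x_j)}\big)^{w_j/2}.
\end{equation}
View $f_j=e^{2\phi_j(x_j)}$ as a function on the unitary group, and let it evolve by the heat flow. It stays invariant under the stabilizer of $v_j$. So $\xi_j=\nabla\log f_j$ lies in the orthogonal complement $\mathfrak m_j\subset\mathfrak u(d)$ of the Lie algebra of that stabilizer. The projection of $T\in\mathfrak u(d)$ to $\mathfrak m_j$ has squared norm at most $2|Tv_j|^2$, and $\sum w_j|Tv_j|^2=|T|^2$. By duality, $|\sum\frac{w_j}2\xi_j|^2\le\sum\frac{w_j}2|\xi_j|^2$. Hence $F=\prod f_j^{w_j/2}$ satisfies
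$$\frac{\dd}{\dd t}\E F=\E\Big[F\Big(\sum\frac{w_j}2|\xi_j|^2-\Big|\sum\frac{w_j}2\xi_j\Big|^2\Big)\Big]\ge0 .$$
Letting $t\to\infty$ proves \eqref{bl}. Its second order expansion, applied to each real component, is (i).

For (ii), fix a unit $z\in\C^n$ and let $\phi(x)=f(|x|^2)|z^*x|^2$. Then $z^*U^*H_fUz=\sum w_j\phi(x_j)$, and this has mean $\bar f$. The direction of $x_j$ is uniform and independent of its length. So $\E|\phi(x_j)|^k\le k!\,mB^{k-2}d^{-k}$ for $k\ge2$. By \eqref{bl},
$$\E\exp\big(\zeta(z^*U^*H_fUz-\bar f)\big)\le\exp(4m\zeta^2/d)\qquad\text{for }|\zeta|\le d/(4B).$$
Chernoff's bound and a union bound over a $\frac14$-net of at most $9^{2n}$ points give (ii).
\end{proof}

For $S\ge0$, let $V(S)$ be the maximum of $\sum_{a=1}^d e_a^*X_ae_a$ over $X_a\ge0$ with sum $S$. The following reduction is due to [IS] in the isotropic case.

\begin{lem}\label{red}
If $\rho$ is $n$-preparable for PVMs, then
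$$\frac{d\,(1+d\tr\rho\Phi)}{d+1}\le\frac{\E V(\Pi)}\alpha .$$
In particular $n+\Delta^{\pvm}\le\E V(\Pi)/\alpha$.
\end{lem}

\begin{proof}
Let Alice and Bob measure in the bases $(\bar We_a)$ and $(We_a)$, where $W$ is unitary. They agree with probability at most $\int V(W^*SW)\,\dd\mu$. Averaged over Haar measure, the probability of agreement is $(1+d\tr\rho\Phi)/(d+1)$. For $\rho_\eta$ this equals $(1+(d-1)\eta)/d$.

The Haar average of $V(W^*SW)$ is a concave, unitarily invariant function of $S$. Average $S$ over the unitary group of an $n$-dimensional space containing its range. This shows that the function is at most $\E V(\Pi)/n$.
\end{proof}

So the upper bound follows from

\begin{prop}\label{up}
We have $\E V(\Pi)/\alpha\le t_*$ and $\E V(\Pi)/\alpha\le n+CD$.
\end{prop}

\begin{proof}
We use the standard basis as the rank-one POVM. If $\sum X_a=\Pi$, then $e_a^*X_ae_a\le\ell_a\tr X_a$. So $V(\Pi)\le n\max\ell_a$. Comparing moments with the Gamma law gives $\E e^{\zeta d\ell}\le(1-\zeta)^{-n}$ for $0<\zeta<1$. With $\zeta=1-n/t_*$,
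$$d\,\E\max_a\ell_a\le\zeta^{-1}\big(\log d-n\log(1-\zeta)\big)=t_* .$$
Since $h(n+r)\asymp\min\{r,r^2/n\}$,
\begin{equation}\label{tstar}
t_*-n\asymp\sqrt{n\log d}+\log d .
\end{equation}
For $n\le d^{3/5}$ this is comparable to $D$, and we are done.

Let $n>d^{3/5}$. If $n\ge d^{2/3}$, put $t=0$. Otherwise put $t=\alpha+C\sigma\sqrt L$, with $C$ so large that $\PP(\ell>t)\le e^{-8L}$. Define
$$\varphi(\ell)=\frac{\max\{\ell,t\}-\bar t}{\alpha^2},\qquad\bar t=\frac{\E[\ell\max\{\ell,t\}]}\alpha,\qquad A=\|\varphi(\ell)\|_4+\sigma\|\varphi'(\ell)\|_4 .$$
Then $\bar\varphi=0$. In the first case, by \eqref{mom},
\begin{equation}\label{caseA}
d\bar t=n+\frac{d-n}{d+1},\qquad A\ls\sigma/\alpha^2 .
\end{equation}
In the second case, H\"older's inequality gives $\|(\ell-t)_+\|_4\ls\sigma e^{-L}$, and so $0\le\bar t-t\ls\sigma e^{-L}$. Since $\sigma/\alpha^2\le e^L$,
\begin{equation}\label{caseB}
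d\bar t\le n+C\sqrt{nL},\qquad A\ls1 .
\end{equation}

Write $K=K_\varphi$ and $\varphi_a=\varphi(\ell_a)$. By \eqref{tail}, all $\ell_a$ lie within $C\sigma\log d$ of $\alpha$ with probability at least $1-d^{-20}$. On that interval $|\varphi|\ls\sigma\alpha^{-2}\log d$. Apply Lemma \ref{BL}(ii) to the truncation $f$ of $\varphi$ to the interval, for which $|\bar f|\le d^{-17}$. Outside an event of probability $2d^{-20}$ we get $\|K\|\ls\sqrt d\log d/n$, and hence $\|K\|\le\frac12$. Also, by Lemma \ref{BL}(i) with $\phi_j(x)=\varphi(|x|^2)xx^*$,
\begin{equation}\label{hs}
\E|K|^2\ls A^2d\alpha^2 .
\end{equation}

We claim that $F_a=K_{aa}-\varphi_a\ell_a^2=\sum_{b\ne a}\varphi_b|\Pi_{ab}|^2$ satisfies
\begin{equation}\label{Fa}
\|F_a\|_2\ls A\sigma\sqrt\alpha .
\end{equation}
Its mean is $-\E[\ell(\ell-\alpha)\varphi(\ell)]=O(A\alpha\sigma)$. Its differential is $\tr(T\,\dd\Pi)$, with
$$T=\sum_{b\ne a}\varphi_b'|\Pi_{ab}|^2e_be_b^*+ye_a^*+e_ay^*,\qquad y=\sum_{b\ne a}\varphi_b\Pi_{ba}e_b .$$
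By \eqref{mom}, $\E|T\Pi|^2\ls A^2d\sigma^2\alpha+\E|\Pi y|^2$. If $\alpha\ge\frac12$, the last term is at most $\E|y|^2\ls A^2d\sigma^2\alpha$. If $\alpha<\frac12$, use $\Pi y=Ke_a-\varphi_a\ell_a\Pi e_a$, symmetry in $a$, and \eqref{hs}. They give $\E|\Pi y|^2\ls A^2\alpha^2\asymp A^2d\sigma^2\alpha$. Now \eqref{poin} proves \eqref{Fa}.

Put $\epsilon_a=|\varphi_a||\ell_a^2-\alpha^2|+|F_a|$. Then $\|\epsilon_a\|_2\ls A\sigma\sqrt\alpha$, and
$$(\Pi-K)_{aa}\le\ell_a-\alpha^2\varphi_a+\epsilon_a\le\bar t+\epsilon_a .$$
When $\|K\|\le\frac12$, let $Z$ be the inverse of $\Pi-K$ on the range of $\Pi$. By Cauchy--Schwarz, $\Pi e_ae_a^*\Pi\le(\bar t+\epsilon_a)Z$.

In the definition of $V(\Pi)$, replace each $X_a$ by $X_ae_ae_a^*X_a/(e_a^*X_ae_a)$, or by $0$ if the denominator vanishes. This does not change the objective. Afterwards $\sum X_a\le\Pi$ and each $X_a$ has rank at most one, so $\sum(\tr X_a)^2\le n$. Therefore
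$$V(\Pi)\le\sum_a(\bar t+\epsilon_a)\tr(ZX_a)\le\bar t\,\big(n+\tr K+2|K|^2\big)+2\sqrt n\,\Big(\sum_a\epsilon_a^2\Big)^{1/2}.$$
We have $\E\tr K=0$ and $\bar t\ls\alpha$. On the exceptional event we use $V\le n$ and $|\tr K|\le d^3$. Thus
$$\E V(\Pi)/\alpha\le d\bar t+C\big(A^2n^2/d+Ad\sigma+d^{-10}\big).$$
By \eqref{caseA}, this is at most $n+C(d-n)/n$ for $n\ge d^{2/3}$. By \eqref{caseB}, it is at most $n+C\sqrt{nL}$ for $n<d^{2/3}$. In both cases the excess is $O(D)$.
\end{proof}

\section{Proof of Theorem \ref{main}: the lower bound}

For $n>d/4$ the lower bound is contained in \eqref{known}. For small $n$ we adapt Barrett's method [Ba]: outcomes with large overlap are accepted, and the remainder is distributed at random.

\begin{prop}\label{small}
Fix $0<\theta<1$, and suppose that $(n+\log d)^2d^{(\theta-1)/2}\to0$ as $d\to\infty$. Then
$$\Delta^{\povm}\ge\theta(t_*-n)-o(1).$$
\end{prop}

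\begin{proof}
Put $p=n+\log d$, and let $t>n$ solve $h(t)=\theta\log d$. Then $t\ls p$, and $t-n\ge\theta(t_*-n)$ by convexity. Since $p^2=o(d)$, the density of $d\ell$ at $s\in[t,t+1]$ is $(1+o(1))s^{n-1}e^{-s}/(n-1)!$. By Stirling's formula,
$$\beta:=\PP(t\le d\ell\le t+1)\ge c\,d^{-\theta}/t .$$
Let $f(\ell)=\alpha/(\beta\ell)$ when $t\le d\ell\le t+1$, and $f=0$ otherwise. Then $\bar f=1$, and Lemma \ref{BL}(ii) applies with $B=m=1/\beta$. So $K_f\le(1+\epsilon)\Pi$ with probability at least $1-d^{-20}$, where
$$\epsilon=C\sqrt{p/(\beta d)},\qquad t\epsilon\ls p^2d^{(\theta-1)/2}\to0 .$$
On this event put
$$X_i=f(\ell_i)\Pi P_i\Pi+\frac{(1+\epsilon)\Pi-K_f}d ,$$
and elsewhere put $X_i=(1+\epsilon)\Pi P_i\Pi$. The mean of the displayed matrix over the whole space is a combination of $P_i$ and $I$. It has trace $(1+\epsilon)\alpha$, and its $\Psi_u$ is at least $\E[\ell^2f(\ell)]\ge\alpha t/d$. The exceptional event changes these two numbers by $O(d^{-17})$. Lemma \ref{crit} gives $n+\Delta^{\povm}\ge t-o(1)$.
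\end{proof}

With $\theta=\frac1{10}$ and \eqref{tstar}, this proves the lower bound for $n\le d^{1/5}$. From now on
$$d^{1/5}\le n\le d/4,$$
so that $\sigma^2\asymp\alpha/d$ and $\alpha/\sigma\asymp\sqrt n$. We shall use the model \eqref{model}. The difficulty is the remainder \eqref{rem}, whose terms are much larger than the gain $g$ and must cancel. The cancellation comes from the following form of the Bochner--Kodaira identity.

Fix a unit vector $u$. Define complex vector fields on the Grassmannian by
$$\partial_b\Pi=\Pi^\perp ue_b^*\Pi,\qquad\bar\partial_b\Pi=\Pi e_bu^*\Pi^\perp,\qquad b=1,\dots,d .$$
For a smooth $\C^d$-valued function $y$ of $\Pi$, put
$$\dv y=\sum_b\bar\partial_by_b,\qquad Jy=\sum_b\partial_by\otimes e_b,\qquad\delta y=d\,u^*\Pi y-n\,u^*y-\dv y .$$

\begin{lem}\label{boch}
For every smooth function $F$,
\begin{equation}\label{adj}
\E[\delta y\cdot\bar F]=\sum_b\E\big[y_b\,\overline{\partial_bF}\big].
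\end{equation}
Moreover,
\begin{equation}\label{iso}
\Big|\E|\delta y|^2-d\,\E\big[(1-\ell_u)|\Pi y|^2\big]\Big|\le\E|Jy|^2 .
\end{equation}
\end{lem}

\begin{proof}
A matrix $T\in GL_d(\C)$ acts on the Grassmannian with Jacobian $|\det T|^{2n}\det(U^*T^*TU)^{-d}$. The field $\partial_b$ is the holomorphic vector field generated by $ue_b^*$, and $\bar\partial_b$ is its conjugate. Differentiating the Jacobian gives
$$\E[\bar\partial_bF]=\E[\theta_bF],\qquad\theta_b=d\,u^*(\Pi-\alpha I)e_b .$$
Since $\delta y=\sum_b(\theta_b-\bar\partial_b)y_b$, this proves \eqref{adj}.

Holomorphic and antiholomorphic fields commute, and $\partial_c\theta_b=d(1-\ell_u)e_c^*\Pi e_b$. Hence
$$\partial_c\delta y=d(1-\ell_u)(\Pi y)_c+\delta(\partial_cy).$$
Applying \eqref{adj} twice,
$$\E|\delta y|^2=d\,\E\big[(1-\ell_u)|\Pi y|^2\big]+\sum_{b,c}\E\big[\partial_cy_b\,\overline{\partial_by_c}\big].$$
The last sum is at most $\E|Jy|^2$ in modulus.
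\end{proof}

Put $\lambda=1+n^2/d$ and $\omega=1+n\tau(u,v)$. Note that
\begin{equation}\label{lam}
\lambda/d=1/d+\alpha^2,\qquad\alpha\le\lambda/\sqrt d,\qquad\lambda\le2n .
\end{equation}

\begin{prop}\label{key}
Let $\varphi$ be smooth and supported in $[0,2\alpha]$. Assume that $\bar\varphi=0$ and $|\varphi^{(r)}|\le A\sigma^{-r}$ for $r=0,1,2$. Put $\mathcal E=A^2\alpha\lambda/d$. Then for orthonormal $u,v$,
$$\big|d\,\E|K_{uv}|^2-k(v)\big|\ls\mathcal E\omega,\qquad k(v)\ls A^2\alpha^2 .$$
\end{prop}

\begin{proof}
We may take $A=1$. Write $H=H_\varphi$ and $\varphi_j'=\varphi'(\ell_j)$.

\emph{Step 1.} In this step $u,v$ are arbitrary unit vectors. Let $f$ be supported in $[0,2\alpha]$, with $|f|\le1$ and $|f'|\le1/\sigma$. Thus $\ell f'(\ell)^2\ls d$. Lemma \ref{BL}(ii), and Lemma \ref{BL}(i) with $\phi_j(x)=(v_j^*u)f(|x|^2)x$, give
\begin{equation}\label{e1}
\big\|\,\|K_f-\bar f\Pi\|\,\big\|_4\ls\sqrt\alpha,\qquad\E|\Pi H_fu|^2\le2\alpha .
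\end{equation}
Since $|Kv|\le\|K\|\sqrt{\ell_v}$, it follows that
\begin{equation}\label{e2}
k(v)\ls\alpha^2,\qquad\E[\ell_u|Kv|^2]\ls\alpha^3 .
\end{equation}
By \eqref{mom}, $\|\Pi_{jv}\|_4\ls\alpha|v_j^*v|+\sigma$ and $\|\Pi^\perp_{ju}\|_4\ls|v_j^*u|+\sigma$. Therefore
\begin{gather}
\sum_jw_j\E\big[(|u^*v_j|^2+|\Pi^\perp_{ju}|^2)|\Pi_{jv}|^2\big]\ls\sigma^2\omega,\label{e3}\\
\sum_jw_j\E|\Pi_{uj}\Pi_{jv}|^2\ls\alpha^4+\alpha^2/d .\label{e4}
\end{gather}
The differentials of $(H_f\Pi)_{uv}$ and of $K_{uv}$ are $\tr(T\,\dd\Pi)$, with $T$ equal to
$$vu^*H_f+\sum_jw_jf'(\ell_j)(u^*v_j)\Pi_{jv}P_j$$
and
$$H\Pi vu^*+vu^*\Pi H+\sum_jw_j\varphi_j'\Pi_{uj}\Pi_{jv}P_j$$
respectively. By \eqref{frame} and \eqref{e1}--\eqref{e4}, $\E|T\Pi|^2$ is $O(\alpha\omega)$ in the first case and $O(\alpha^2+d\alpha^4)$ in the second. So \eqref{poin} and $\E K=0$ give
\begin{equation}\label{e5}
\big\|(H_f\Pi)_{uv}-\alpha\bar f\,u^*v\big\|_2\ls\sigma\sqrt\omega,\qquad\|K_{uv}\|_2\ls\lambda/d .
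\end{equation}

\emph{Step 2.} Now let $u\perp v$. Put $y=H\Pi v$ and $Y=u^*y$. Then $\Pi y=Kv$ and
\begin{equation}\label{dec}
d\,K_{uv}=\delta y+nY+\dv y .
\end{equation}
With $\psi(\ell)=\ell\varphi'(\ell)$, differentiation gives
\begin{align*}
\dv y&=(H_\psi\Pi)_{uv}-(K_\psi)_{uv}-\Pi_{uv}\tr K,\\
Jy&=\sum_jw_j\varphi_j'\Pi^\perp_{ju}\Pi_{jv}\;v_j\otimes\Pi v_j+H\Pi^\perp u\otimes\Pi v .
\end{align*}
Step 1 applies to $f=\psi/(C\sqrt n)$. So the three terms of $\dv y$ have $L^2$ norms at most a constant times
$$\sqrt n\,\sigma\sqrt\omega,\qquad\sqrt n\,(\sigma+\alpha^{3/2}),\qquad n\sqrt\alpha\,\sigma .$$
For the second term we wrote $K_\psi=\bar\psi\Pi+(K_\psi-\bar\psi\Pi)$, and for the third we used $|\tr K|\le n\|K\|$. By \eqref{lam},
\begin{equation}\label{e6}
\|\dv y\|_2\ls\lambda\sqrt{\omega/d}.
\end{equation}
By \eqref{frame} and \eqref{e3}, $\E|Jy|^2\ls\alpha\omega$. So \eqref{iso} and \eqref{e2} give
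\begin{equation}\label{e7}
\E|\delta y|^2=d\,k(v)+O(\alpha\lambda\omega).
\end{equation}
By \eqref{e5},
\begin{equation}\label{e8}
n^2\E|Y|^2\ls d\alpha^3\omega\le\alpha\lambda\omega .
\end{equation}
For the cross term we integrate by parts once more. By \eqref{adj},
$$\E[\delta y\cdot\bar Y]=\E\Big[\sum_jw_j\varphi_j'\,\overline{\Pi^\perp_{ju}\Pi_{jv}\,(u^*v_j)}\;K_{jv}+\overline{(H\Pi^\perp)_{uu}}\,K_{vv}\Big].$$
Now \eqref{e5}, Cauchy--Schwarz and \eqref{e3} give
\begin{equation}\label{e9}
n\,\big|\E[\delta y\cdot\bar Y]\big|\ls\alpha\lambda\Big(1+\frac1\sigma\sum_jw_j|u^*v_j|\,\|\Pi^\perp_{ju}\Pi_{jv}\|_2\Big)\ls\alpha\lambda\sqrt\omega .
\end{equation}
By \eqref{lam}, \eqref{e2} and \eqref{e6}--\eqref{e8}, each term on the right of \eqref{dec} has $L^2$ norm $O(\alpha\sqrt{d\omega})$. So by \eqref{e6}, the product of $\dv y$ with any of them has mean $O(\alpha\lambda\omega)$. Squaring \eqref{dec} and using \eqref{e7}--\eqref{e9}, we obtain
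$$d^2\,\E|K_{uv}|^2=d\,k(v)+O(\alpha\lambda\omega).\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\nu$ be the law $\mathrm{Beta}(n+1,d-n)$, so that $\bar f=\int f\,\dd\nu$. Put $\xi=(\ell-\alpha)/\sigma$. By Stirling's and Taylor's formulas, the density of $\nu$ in the variable $\xi$ is at least $ce^{-C\xi^2}$ for $|\xi|\le\sqrt n/10$. Fix a nonzero smooth function $\chi\ge0$ supported in $[0,1]$, and let $m_s=\int\chi(\xi-s)\,\dd\nu$. For $1\le s\le\sqrt n/20$ and $0<a\le a_0$, define
$$\varphi=a\Big(\frac{\chi(\xi-s)}{m_s}-\frac{\chi(\xi+1)}{m_{-1}}\Big).$$
Here $a_0\le1$ is a constant so small that $\varphi\ge-\frac12$. Proposition \ref{key} applies with $A=C_1a\,e^{C_1s^2}$.

The function $\varphi$ is supported in $[0.9\alpha,1.1\alpha]$, and $(\ell-\alpha)\varphi\ge0$. On that interval $n/2\le q'\le2n$. Since $\bar\varphi=0$,
$$g=\E[\ell\varphi(\ell)(\ell-\alpha)],\qquad\Gamma=\E[\ell\varphi(\ell)(q(\ell)-q(\alpha))].$$
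Hence $\alpha\sigma as\le g\le\alpha^2$ and $ng/2\le\Gamma\le2ng$. As $\alpha\le\frac14$,
\begin{equation}\label{gain}
g+\frac{(d+1)\tau-1}d\,\Gamma\ge\frac g2\,\omega .
\end{equation}

Proposition \ref{key} and $|K_{uv}|=|K_{vu}|$ give $|k(u)-k(v)|\ls\mathcal E\omega$ for $u\perp v$. Average this over an orthonormal basis of vectors $v$ in $u^\perp$. The numbers $\tau(u,v)$ sum to at most $1$, so $|k(u)-\bar k|\ls\mathcal E$. Also $k(u)/d\ls\mathcal E$. Thus \eqref{rem} gives $\mathcal R\ge-C\mathcal E\omega$.

Take $\kappa=CA^2\alpha$. By Lemma \ref{BL}(ii), formula \eqref{model} is used with probability at least $1-d^{-20}$. So $\|\E X_i-G\|\ls(1+A)^2d^{-20}$. This is negligible if $A\ge1/d$, which will be the case. By \eqref{trG}, \eqref{psiG} and \eqref{gain},
$$\Psi_u(\E X_i)\ge\alpha^2+\Big(\frac g2-C\mathcal E\Big)\omega,\qquad\tr\E X_i\le\alpha+CA^2\alpha^2\le\alpha+C\mathcal E/\alpha .$$
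If $g/\mathcal E$ exceeds a sufficiently large constant, Lemma \ref{crit} applies with $x=\alpha+g/(8\alpha)$. Put $R=\sqrt n/\lambda$. We conclude that there is a constant $c_1>0$ such that
\begin{equation}\label{last}
a\,e^{2C_1s^2}\le c_1R\quad\Longrightarrow\quad\Delta^{\povm}\ge c\sqrt n\,as .
\end{equation}

It remains to choose $a$ and $s$. Let $R_0$ be a large constant. If $R\le R_0$, take $s=1$ and $a=c_2R$ with $c_2$ small. Since $n$ is large, in this case $\lambda\le2n^2/d$. So \eqref{last} gives $\Delta^{\povm}\ge c\,n/\lambda\ge c\,d/(2n)\ge cD/2$.

If $R>R_0$, take $a=a_0$ and $s=c_3\sqrt{\log R}$ with $c_3$ small. We have $2R\ge\min\{\sqrt n,d/n^{3/2}\}$ and $n\ge d^{1/5}$, so $\log R\ge cL$. Then \eqref{last} gives $\Delta^{\povm}\ge c\sqrt{nL}\ge cD/2$.
\end{proof}

\section{Proofs of Theorem \ref{asy} and Corollary \ref{cube}}

\begin{proof}[Proof of Theorem \ref{asy}]
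Lemma \ref{red} and Proposition \ref{up} give $\Delta^{\pvm}\le t_*-n$. If $n=d^{o(1)}$, Proposition \ref{small} applies for every $\theta<1$. Since $t_*-n\ge\log d$, this proves the second assertion. It also proves the first one for $n\le\log^2d$. For $n>\log^2d$ we have $t_*=(1+o(1))n$ by \eqref{tstar}, and $0\le\Delta^{\povm}\le\Delta^{\pvm}\le t_*-n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cube}]
From the definition, $D(d,n)\ls d^{1/3}$ for all $n$, and $D(d,n)\asymp d^{1/3}$ for $n=\lfloor d^{2/3}\rfloor$. Put $y=1+(d-1)\eta$. By [TH], $|\mathrm{SN}(\eta)-y|\le1$.

If $N(\eta)=n<d$, then $y\le n+\Delta^{\povm}$, which gives the upper bound. For the lower bound take $n=\lfloor d^{2/3}\rfloor$ and $y=n+\Delta^{\povm}/2$. Then $N(\eta)\le n$ and $\mathrm{SN}(\eta)\ge n+cd^{1/3}-1$.

Finally, $d\tr\rho\Phi\le d(1+d\tr\rho\Phi)/(d+1)$ for every state. So the last assertion follows from Lemma \ref{red} and Proposition \ref{up}.
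\end{proof}

\end{document}
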